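\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oT}{{\mathbb T}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hyperk\"ahler metrics of monopole type]{Existence and signature of hyperk\"ahler metrics of monopole type}
\author{Claude}
\date{Autonomous unpublished manuscript}

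\begin{abstract}
The generalised Legendre transform on spaces of spectral curves is shown to produce a pseudo-hyperk\"ahler metric of monopole type exactly when one of the line bundles defining it is nontrivial. The signatures which occur are determined for every choice of degrees and line bundles. Under restrictions none of which can be omitted, the homology cycle entering the construction can also be prescribed. This rests on the arithmeticity of the monodromy group of real spectral curves.
\end{abstract}

\maketitle

\section{Introduction}

The metric on the moduli space of $SU(2)$-monopoles is encoded in one function on the space of spectral curves \cite{IR,Hough}, from which it is recovered by the generalised Legendre transform (GLT) of Lindstr\"om and Ro\v{c}ek \cite{LR}. Bielawski \cite{B} wrote down such a function $F$ for unions $S=S_1\cup\dots\cup S_k$ of spectral curves of any degrees $m_1,\dots,m_k$. It depends on a cycle $c$ on $S$ and on $k$ line bundles on $T\oP^1$, given by harmonic polynomials $V_1,\dots,V_k$ on $\R^3$. His main theorem \cite[Theorems 7.4 and 7.5]{B} identifies the GLT of $F$ with a metric ``of monopole type'', whose twistor lines are spectral curves with sections of these bundles.

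That theorem is conditional. The GLT gives a metric only at curves which satisfy a system of transcendental constraints, and only if a certain Hessian of $F$ is invertible there. As pointed out in \cite[Remark 5.1]{B}, there may be no such curves. Our purpose is to decide, for all data, whether the metric exists and what its signature can be.

We show that a metric exists for some $c$ if and only if some $V_l$ is nonzero (Theorem \ref{main}). If some $V_l$ is nonconstant, every signature $(4p,4q)$ with $p+q=\sum m_l$ occurs, the Riemannian one included. If all $V_l$ are constant, the only restriction is that there be a nonzero tangent vector of squared length $\sum m_lV_l$, with the one exception of $SU(2)$-monopoles of charge two. We then fix the cycle (Theorem \ref{cycles}). For example, for one curve of degree at least three and $V\neq0$, \emph{every} nonzero $c$ gives, after analytic continuation of $F$, metrics of all the permitted signatures. In particular, the hierarchy of metrics proposed in \cite[\S9]{B} exists in every charge. On the other hand, the GLT does not produce the ``master metric'' of \cite[\S8.3]{B}.

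Outside the toric case $m_l=1$, the previously known examples have, to our knowledge, constant $V_l$ and come from gauge theory; see \cite[\S8]{B} and \cite{clusters,BBC}, and \cite{BF} for the related twistor spaces of Coulomb branches. For $SU(2)$-monopoles the constraints are those of Ercolani and Sinha \cite{ES,HMR}, and they have solutions which are not monopoles \cite{BE}. Nash \cite{Nash} obtained the monopole metric from the deformation theory of spectral curves, and Bielawski \cite{Sigma} extended this to curves in other twistor spaces, under a cohomological nondegeneracy assumption. Bielawski and Zhang \cite{BZ} computed the signature for rational curves.

Our proof allows $c$ to have real coefficients, and restores integrality at the end by a density argument, as is done for constant mean curvature tori \cite{EKT}. Every generic curve then solves the constraints, and the Hessian is a sum of residues of a differential with imaginary periods (\S\ref{residues}). In \S\ref{smoothing} we follow this sum through the smoothing of nodes. The behaviour of such differentials near nodal curves, and the language of currents, are familiar from the work of Grushevsky, Krichever and Norton \cite{GKN}; we need estimates which stay uniform while the nodes collide. In \S\ref{models} we realise all the signatures by nodal curves, and in \S\ref{monodromy} we study the monodromy. All metrics are constructed locally, and nothing is claimed about completeness.

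\section{Generalised Legendre transform on spectral curves}

Let $\oT=T\oP^1$, with the usual coordinates $(\zeta,\eta)$ and real structure $\tau(\zeta,\eta)=(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$. A point $x=(z,x_3)\in\C\times\R=\R^3$ defines the real section $x(\zeta)=z+2x_3\zeta-\bar z\zeta^2$, whose graph $L_x$ we call a \emph{line}.

Fix $m_1,\dots,m_k\geq1$ and put $n=\sum m_l$. Let $\sS$ be the real affine space of $k$-tuples $S=S_1\cup\dots\cup S_k$ of $\tau$-invariant compact curves $S_l=\{P_l(\zeta,\eta)=0\}$, with $P_l$ monic of degree $m_l$ in $\eta$. We number the $n$ coefficients of $P_1,\dots,P_k$ consecutively and write them as
$$\alpha_i(\zeta)=\sum_{a=0}^{2r_i}w^i_a\zeta^a,\qquad w^i_a=(-1)^{r_i+a}\,\overline{w^i_{2r_i-a}},$$
where $\alpha_i$ multiplies $\eta^{m_l-r_i}$. Let $\sS^\circ\subset \sS$ be the subset where each $S_l$ is smooth and $S$ is nodal, with no node over $\zeta=0$.

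The complement of $\sS^\circ$ has real codimension at least two, so $\sS^\circ$ is connected. Indeed, all $w^i_0$, and the $w^i_1$ with $r_i\geq2$, are free complex parameters. A singularity of $S_l$, a tangency or a triple point at $(0,0)$, and hence at any given point of $\oT$, therefore imposes three complex conditions (two lines are tangent only when equal). A node over $\zeta=0$ imposes one.

As in \cite[\S7]{B}, let $H_1,\dots,H_k$ be linear combinations of monomials $\eta^i/\zeta^j$, $i,j>0$, satisfying $\overline{H_l}=-\bar\zeta^2H_l\circ\tau$. This forces $0<j<2i-2$, and so the formula
$$V_l(x)=\Res_{\zeta=0}\,\partial_\eta^2H_l\bigl(\zeta,x(\zeta)\bigr)\,d\zeta$$
is a bijection between such $H_l$ and real harmonic polynomials $V_l$. The associated line bundle has transition function $\exp\partial_\eta H_l$. We write $H$ for the function equal to $H_l$ on $S_l$, $h=\partial_\eta H$, and $\Res_0$ for the sum of residues over $\zeta=0$.

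Let $H_1(S,\R)^-$ be the $(-1)$-eigenspace of $\tau_\ast$. For $S\in\sS^\circ$ and $c\in H_1(S,\R)^-$, Bielawski's function is defined near $S$ by
\begin{equation}F=F_{c,H}=\oint_c\frac{\eta}{\zeta^2}d\zeta-\Res_0\frac{H}{\zeta^2}d\zeta.\label{F}\end{equation}
Here $c$ is represented by an anti-invariant real cycle avoiding $\zeta=0,\infty$. Another representative changes $F$ by the real part of $\sum g_i(w_0)w_1^i$, with $g_i$ holomorphic, and this affects nothing below. The second derivative $F_{w^i_aw^j_b}$ depends only on $i$, $j$ and $a+b$.

Let $W$ be the space of real variations of $S$ with $\delta w_0^i=0$ for all $i$. They have the form $\delta P_l=-\zeta R_l$, and at fixed $\zeta$ they move the curve by
\begin{equation}\delta\eta=\zeta\phi,\qquad \phi=R_l/\partial_\eta P_l.\label{phi}\end{equation}
We use either $R=(R_l)$ or $\phi$ to denote an element of $W$.

\begin{definition} The pair $(S,c)$ is a \emph{solution} if
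\begin{equation}\partial F/\partial w^i_a=0\quad\text{for } 2\leq a\leq 2r_i-2.\label{constraints}\end{equation}
It is \emph{regular} if the quadratic form $Q=-\operatorname{Hess}F|_W$ is nondegenerate, and \emph{integral} if $c\in H_1(S,\Z)$.\end{definition}

Near a regular solution the GLT gives a pseudo-hyperk\"ahler metric of dimension $4n$ (see \cite{LR} and \cite[\S5]{B}). It has holomorphic Darboux coordinates $z_i,u_i$ and a K\"ahler potential $K$, determined by
\begin{equation}z_i=w^i_0,\quad dF|_W=\sum(u_i\,dw_1^i+\bar u_i\,d\bar w_1^i),\quad K=F-\sum(u_iw_1^i+\bar u_i\bar w_1^i).\label{GLT}\end{equation}
The metric $g$ is given by the complex Hessian of $K$. Since $K_{u_i}=-w_1^i$, differentiation of \eqref{GLT} yields
\begin{equation}K_{u_i\bar u_j}=Q^{-1}(dw_1^i,d\bar w_1^j).\label{Kuu}\end{equation}
We write $\sgn$ for the number of positive minus the number of negative squares of a form.

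\begin{proposition}\label{signature} The metric at a regular solution has signature $(4p,4q)$, where $p+q=n$ and $p-q=\sgn Q$.\end{proposition}
\begin{proof} For any subspace $E$ of a nondegenerate quadratic or hermitian space, $\sgn$ of the whole space equals $\sgn E+\sgn E^\perp$. The subspace $E=\{dz=0\}$ of the tangent space is complex Lagrangian, so $E^\perp=JE$. Hence $\sgn g=4\sgn(K_{u_i\bar u_j})$.

Write elements of $W\otimes\C$ as $\delta\alpha_i=\zeta b_i(\zeta)$ with $\deg b_i\leq2r_i-2$. Conjugation is $b_i^\ast(\zeta)=(-\zeta^2)^{r_i-1}\overline{b_i(-1/\bar\zeta)}$. Consider the hermitian form $Q(b,b^\ast)$ and the subspace $E=\{b(0)=0\}$. By \eqref{Kuu}, $\sgn(K_{u_i\bar u_j})=\sgn E^\perp$. The antilinear bijection $b\mapsto\zeta b^\ast$ of $E$ reverses the sign of the form, because
$$Q\bigl(\zeta b^\ast,(\zeta b^\ast)^\ast\bigr)=Q(\zeta b^\ast,-b/\zeta)=-Q(b^\ast,b).$$
Thus $\sgn E=0$ and $\sgn E^\perp=\sgn Q$.\end{proof}

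\section{Hyperk\"ahler metrics of monopole type\label{results}}

We can now state the two main results.

\begin{theorem}\label{main} Let $m_1,\dots,m_k$ and $H_1,\dots,H_k$ be arbitrary, and let $p,q\geq0$ with $p+q=n$. There is a regular integral solution whose metric has signature $(4p,4q)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] Some $V_l$ is not constant.
\item[(ii)] The $V_l$ are constants, not all zero, and with $\mu=\sum m_lV_l$ we have
$$p\geq1\ \text{ if }\mu\geq0,\qquad q\geq1\ \text{ if }\mu\leq0,\qquad pq=0\ \text{ if }k=1,\ m_1=2.$$
\end{itemize}
\end{theorem}

The solutions which we construct have $n$ distinct points over $\zeta=0$, as required in \cite[Theorem 7.4]{B}.

The restriction $c_l$ of $c$ to $S_l$ is a homology class relative to the nodes, and its boundary is the divisor $\Delta_l^+-\Delta_l^-$ of \cite{B}. In Theorem \ref{main} we are free to choose $c$, and these divisors may have multiplicities. In the next theorem $c$ is given.

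\begin{theorem}\label{cycles} Suppose that $H_l\neq0$ and $m_l\neq2$ for all $l$. Let $S\in\sS^\circ$, and let $c$ be any integral anti-invariant class with $c_l\neq0$ whenever $m_l\geq3$. For each $l$, let $(p_l,q_l)$ be a pair allowed by Theorem \ref{main} for the single curve with data $(m_l,H_l)$. Then parallel transport along a suitable path in $\sS^\circ$ takes $(S,c)$ to a regular solution whose metric has signature $(4\sum p_l,4\sum q_l)$.\end{theorem}

We prove here that the conditions of Theorem \ref{main} are necessary. Their sufficiency is proved in \S\ref{models}, and Theorem \ref{cycles} in \S\ref{monodromy}.

Let $T$ be the vector field $\delta P_l=-\zeta\partial_\eta P_l$ on $\sS$, i.e.\ $\phi=1$. It generates the translations $\eta\mapsto\eta+s\zeta$, so $TF=\text{const}-\Res_0h\,d\zeta/\zeta$. The derivative of $T$ along $R\in W$ is $\zeta^2\partial_\eta R$, which is annihilated by $dF$ at a solution. Differentiating $TF$ therefore gives
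\begin{equation}Q(T,\phi)=\Res_0\,\partial_\eta^2H\,\phi\,d\zeta.\label{QT}\end{equation}
If all $H_l$ vanish, $T$ lies in the kernel of $Q$, and no solution is regular.

If the $V_l$ are constant, then $H_l=V_l\eta^2/2\zeta$. Formula \eqref{QT} becomes $Q(T,\cdot)=-\sum V_l\,dw_1^{i(l)}$, where $\alpha_{i(l)}$ is the coefficient of $\eta^{m_l-1}$ in $P_l$. By \eqref{Kuu}, the nonzero vector $\sum V_l\,\partial/\partial u_{i(l)}$ has squared length $Q(T,T)=\mu$. This gives the first two conditions in (ii).

Finally, let $k=1$ and $m_1=2$, with $V$ constant (the case of the Atiyah--Hitchin metric \cite{IR}). After a translation the curve is $\eta^2=a(\zeta)$. The orthogonal complement of $T$ consists of the variations $\delta a=\zeta b$, with $b$ a real section. The constraint and the form on this complement are
\begin{equation}\oint_c\frac{d\zeta}{\eta}=2V,\qquad Q(b)=\frac14\oint_c\Bigl(\frac b\eta\Bigr)^2\frac{d\zeta}{\eta}.\label{two}\end{equation}
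Both are invariant under rotations. The real sections $b_1=1-\zeta^2$, $b_2=i(1+\zeta^2)$, $b_3=2\zeta$ satisfy $\sum b_j^2=0$, and we may assume that $a=\lambda_1b_1^2+\lambda_2b_2^2$ with $\lambda_1,\lambda_2>0$. The circle $|\zeta|=1$ then lifts to two circles exchanged by $\tau$, and $c$ is a real multiple of either. On them $d\zeta/\eta$, $b_1/\eta$ and $b_2/\eta$ are real, while $b_3/\eta$ is imaginary. Hence $Q/V$ is positive on the span of $T,b_1,b_2$ and negative on $b_3$. So $\sgn Q=\pm2$, and the metric is definite.

\section{The Hessian as a sum of residues\label{residues}}

Call $S\in\sS$ \emph{admissible} if it is nodal, $\zeta$ is a local coordinate on both branches at each node, the fibre over $\zeta=0$ has $n$ distinct points, and every irreducible component is $\tau$-invariant. The components of $S_l$ are said to have \emph{type} $l$. A node is \emph{inner} if its branches have the same type. An admissible curve with no inner nodes belongs to $\sS^\circ$.

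Let $C$ be the normalisation of an admissible $S$. If $a\in C$ lies over a node, let $a'$ be the other point over it, and put
$$\zeta_a=\zeta(a),\qquad s(a)=\frac{d\eta}{d\zeta}(a)-\frac{d\eta}{d\zeta}(a').$$
A \emph{current} is a real function $\nu$ on these points with $\nu(a')=\nu(\tau a)=-\nu(a)$. It sums to zero on each component. There is therefore a real harmonic function $U$ on $C$ whose only singularities are $\re h$ over $\zeta=0$ and $\nu(a)\log|\zeta-\zeta_a|$ at each $a$. Since $h\circ\tau=\bar h$, we can fix the additive constants by
\begin{equation}U+U\circ\tau=\re h.\label{odd}\end{equation}
Put $\theta=2\partial U$, a meromorphic differential with imaginary periods. Let $\hat U(a)$ be the value of $U-\nu(a)\log|\zeta-\zeta_a|$ at $a$. The \emph{gap} at an inner node is $D(a)=\hat U(a)-\hat U(a')$. From \eqref{odd},
\begin{equation}D(\tau a)=-D(a)-4\nu(a)\log|\zeta_a|.\label{Dtau}\end{equation}

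Let $W_S$ be the space of meromorphic functions $\phi$ on $C$ with $\phi\circ\tau=\bar\phi$ and with poles bounded by the ramification divisor of $\zeta$. By adjunction, \eqref{phi} identifies $W_S$ with the space of $R\in W$ vanishing at the inner nodes. These vanishing conditions are independent, because $H^1(C,K_C(2))=0$. Define a quadratic form on $W_S$ by
\begin{equation}Q_{S,\nu}(\phi)=\Res_0\partial^2_\eta H\,\phi^2d\zeta+\sum_{\rm ram}\Res\frac{\theta}{d\eta}\phi^2d\zeta+\sum_{\rm nodes}\frac{\nu(a)}{s(a)}\bigl(\phi(a)-\phi(a')\bigr)^2,\label{Q}\end{equation}
where the middle sum is over the ramification points. As $s(\tau a)=-\overline{s(a)}$, conjugate nodes give conjugate terms.

\begin{proposition}\label{real} Let $S\in\sS^\circ$ be admissible and let $\nu$ be a current. There is a unique $c\in H_1(S,\R)^-$ with $\partial c_l=\sum_{a\in S_l}\nu(a)a$ for which $(S,c)$ is a solution. It depends continuously on $(S,\nu)$, and $Q=Q_{S,\nu}$.\end{proposition}
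\begin{proof} The reciprocity law \cite[Ch.~2, \S2]{GH} gives real chains $c_l$, dual to $\theta/2\pi i$ and with the stated boundary, such that
\begin{equation}\int_{c}\Omega-\Res_0h\Omega=-\sum_{\text{poles of }\Omega}\Res f\theta.\label{recip}\end{equation}
Here $\Omega$ is any meromorphic differential on $C$ without residues which is regular at the nodes and over $\zeta=0$, and $f$ is a local primitive of $\Omega$.

The first variation of $F$ is $\int_c\Omega-\Res_0h\Omega$ with $\Omega=\phi\,d\zeta/\zeta$, since the boundary terms at $a$ and $a'$ cancel. The variations in \eqref{constraints} give exactly the holomorphic differentials on $C$. So \eqref{recip} implies the constraints. A real cycle on $C$ is determined by its holomorphic periods, which gives uniqueness and continuity. The chain $-\tau_\ast c$ has the same boundary and satisfies the same equations, so it is equal to $c$.

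Now differentiate twice along $P_l-\epsilon\zeta R_l$, denoting derivatives at fixed $\zeta$ by dots. A node moves with velocity $-\zeta_a(\phi(a)-\phi(a'))/s(a)$. With $\Omega=\ddot\eta\,d\zeta/\zeta^2$ we get
$$\ddot F=\int_c\Omega-\Res_0h\Omega-\Res_0\partial_\eta^2H\,\phi^2d\zeta-\sum_{\rm nodes}\frac{\nu(a)}{s(a)}\bigl(\phi(a)-\phi(a')\bigr)^2.$$
The differential $\Omega$ has poles only at ramification points. Near one of them write the moving curve as $-1/\zeta=\Phi_\eta(\eta,\epsilon)$, with $\Phi$ holomorphic. Then $G=-\eta/\zeta-\Phi$ is a primitive of $\eta\,d\zeta/\zeta^2$, and
$$\dot G=-\Phi_\epsilon,\qquad \ddot G=-\Phi_{\epsilon\epsilon}+\Phi_{\eta\eta}\dot\eta^2=-\Phi_{\epsilon\epsilon}+\phi^2\,d\zeta/d\eta.$$
Applying \eqref{recip} with $f=\ddot G$ gives $-\ddot F=Q_{S,\nu}(\phi)$.\end{proof}

\section{Smoothing of nodal curves\label{smoothing}}

A quantity depending on $\eps\to0^+$ is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, and \emph{negligible} if it is $O(\eps^N)$ for every $N$. A nonvanishing semialgebraic function of $\eps$ is moderate, and so is its reciprocal. We fix a norm on $W$, and use it on the subspaces $W_S$.

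\begin{proposition}\label{smooth} Let $S=S(\eps)$ be a semialgebraic family of admissible curves with rational components. Let $\nu=\nu(\eps)$ be moderate currents, not necessarily continuous in $\eps$. Suppose that:
\begin{itemize}
\item[(i)] $Q_{S,\nu}$ has a moderate inverse;
\item[(ii)] at each inner node $1/D(a)$ is moderate;
\item[(iii)] at each inner node, either $\nu(a)\equiv0$, or $1/\nu(a)$ is moderate and
$$D(a)/\bigl(\nu(a)|\log\eps|\bigr)\to+\infty.$$
\end{itemize}
Then, for small $\eps$, there is a regular solution $(S',c)$ with $S'$ admissible and $\sgn Q=\sgn Q_{S,\nu}$.\end{proposition}

\begin{proof} The positions and mutual distances of the nodes and ramification points, the slopes $s(a)$, and the sizes of the coordinate discs used below are semialgebraic in $\eps$. On a rational component $U$ is the real part of a rational function plus a sum of logarithms. Hence $D$ and $Q_{S,\nu}$ are affine in $\nu$, with moderate coefficients.

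At inner nodes where $\nu(a)\equiv0$, replace $\nu(a)$ by $\eps^ND(a)/|D(a)|$. This is a current, by \eqref{Dtau}. For large $N$ the hypotheses persist and $\sgn Q_{S,\nu}$ is unchanged. So we may assume that the second alternative in (iii) always holds.

\emph{The curve.} Let $P'-P\in W$ be bounded by a high power of $\eps$. Near an inner node, over a disc whose radius is a power of $\eps$, the curve $S'=\{P'=0\}$ is a \emph{neck}
$$\eta=\eta_0(\zeta)+\sigma(\zeta)y,\qquad y^2=(\zeta-\zeta_0)^2-4t.$$
Here $\eta_0,\sigma,1/\sigma,\zeta_0,t$ are moderate and depend holomorphically on $P'$. For $P'=P$ we have $t=0$, $\zeta_0=\zeta_a$ and $\sigma(\zeta_a)=s(a)/2$, and $y=\zeta-\zeta_a$ on the branch of $a$. The differential of $t$ is a nonzero multiple of evaluation at the node.

Choose one node from each conjugate pair of inner nodes. The map $P'\mapsto(t_j)$, indexed by the chosen nodes, is a submersion. Its differential has a moderate right inverse, and its second derivatives are moderate. By the inverse function theorem we can choose $P'$, negligibly close to $P$, so that
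\begin{equation}\nu(a)\log|t|=-D(a)\label{t}\end{equation}
at the chosen nodes; these values of $t$ are negligible by (iii). The parameter of the conjugate neck is $\bar t/(\bar\zeta_0^2-4\bar t)^2$, so \eqref{Dtau} shows that \eqref{t} holds there with negligible error. The curve $S'$ is admissible and has no inner nodes. Give its nodes the currents of the corresponding nodes of $S$, and let $C',U',\theta',Q'$ be the resulting objects.

\emph{The differential.} We construct an approximation to $U'$. A neck has the parameter $z$, where $\zeta=\zeta_0+z+t/z$ and $y=z-t/z$. Near $a$ write
$$U=\hat U(a)+\nu(a)\log|\zeta-\zeta_a|+\re g_a(\zeta-\zeta_a),$$
with $g_a$ holomorphic and $g_a(0)=0$. On the neck take the harmonic function
$$\hat U(a)+\nu(a)\log|z|+\re\bigl(g_a(z)+g_{a'}(t/z)\bigr).$$
By \eqref{t}, it is negligibly close to $U$ at both ends. Near a ramification point of $C$ take $U$, as a function of $\eta$. Near a remaining node take $U$, translated in $\zeta$ along with the node. Over $\zeta=0$ take $U-\re h$, as a function of $\zeta$, and add $\re h|_{S'}$. Elsewhere take $U$, as a function of $\zeta$ on each sheet.

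The overlaps are annuli. On each of them the two functions have the same flux, so they differ by the real part of a negligible holomorphic function. Cutting off these holomorphic functions, we obtain a closed $1$-form $\tilde\theta$ with the poles of $\theta'$, exact real part, and negligible $(0,1)$-part. The form $\psi=\tilde\theta-\theta'$ is smooth and closed and has exact real part, so $\int_{C'}\psi\wedge\bar\psi=0$. Thus $\|\psi^{1,0}\|_{L^2}=\|\psi^{0,1}\|_{L^2}$ is negligible. By the mean value property, $\theta'$ is negligibly close to $\theta$ on small circles, of radius a power of $\eps$, about the inner nodes and the ramification points of $C$.

\emph{The form.} Write the residues near the ramification points of $C$ as contour integrals. We see that all terms of $Q'$, except the residues in the necks, are moderate on $W$, and that on $W_S$ they differ negligibly from the corresponding terms of $Q_{S,\nu}$.

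In a chosen neck write
$$\theta'=\bigl(A(\zeta)+B(\zeta)/y\bigr)d\zeta,\qquad\phi=\phi_0(\zeta)+\beta(\zeta)/y,$$
with holomorphic coefficients. By Cauchy's formula $B$ is moderate and $B(\zeta_0)-\nu(a)$ is negligible. The linear functional $R\mapsto\beta(\zeta_0)$ is negligibly close to a multiple of evaluation at the node, the multiple and its reciprocal being moderate. With $G=B\beta^2/\sigma$, the residues at $z=\pm\sqrt t$ add up to
$$\frac{G(\zeta_0+2\sqrt t)+G(\zeta_0-2\sqrt t)}{4t}=\frac{G(\zeta_0)}{2t}+G''(\zeta_0)+\text{negligible}.$$
For $R\in W_S$ we have, with negligible errors, $\beta(\zeta_0)=0$ and $2\beta'(\zeta_0)=\phi(a)-\phi(a')$. Hence, again with negligible error,
$$G''(\zeta_0)=\frac{\nu(a)}{s(a)}\bigl(\phi(a)-\phi(a')\bigr)^2,$$
which is the term of this node in \eqref{Q}.

By \eqref{odd}, $\overline{\tau^\ast\theta'}=dh-\theta'$. The residues in the conjugate neck are therefore the conjugates of those just computed, with $\theta'$ replaced by $\theta'-dh$. The correction is the integral of $\partial^2_\eta H\,\phi^2d\zeta/2\pi i$ over the boundary of the neck. It is moderate on $W$ and negligible on $W_S$.

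Writing $\beta_j$ for $\beta(\zeta_0)$ in the $j$-th chosen neck, we have shown that
$$Q'=\sum_j\re(\kappa_j\beta_j^2)+Q''.$$
Here each $1/\kappa_j$ is negligible, $Q''$ is moderate, and $Q''|_{W_S}-Q_{S,\nu}$ is negligible. The common kernel of the $\beta_j$ is negligibly close to $W_S$. On its orthogonal complement for the fixed norm, with the $\beta_j$ as complex coordinates, $Q'$ has $\sgn$ zero and a negligible inverse. The Schur complement of this block is thus negligibly close to $Q_{S,\nu}$. By (i), $Q'$ is nondegenerate and $\sgn Q'=\sgn Q_{S,\nu}$. Proposition \ref{real} supplies $c$.\end{proof}

\section{Lines and twisted cubics\label{models}}

In this section we complete the proof of Theorem \ref{main}.

\subsection{Integrality\label{integrality}}
Let $(S,c)$ be a regular solution for $H$. The map $dF|_W$ is a local diffeomorphism of $S+W$ to $W^\ast$. Hence, for every $(c',H')$ close to $(c,H)$, with $H'$ of bounded degree, there is a regular solution $(S',c')$ for $H'$ with $S'$ close to $S$ and the same $\sgn Q$.

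Let $d=\max\deg V_l$, and let $\lambda S$ be the image of $S$ under $\eta\mapsto\lambda\eta$. Then
\begin{equation}F_{c,H}(\lambda S)=\lambda^{d+2}F_{\lambda^{-d-1}c,\,H^\lambda}(S),\qquad H^\lambda(\zeta,\eta)=\lambda^{-d-2}H(\zeta,\lambda\eta).\label{scaling}\end{equation}
As $\lambda\to\infty$, $H^\lambda$ tends to the function $H^\infty$ which corresponds to the degree $d$ parts of the $V_l$. Moreover, every real class is a limit of classes $\lambda^{-d-1}c_\lambda$ with $c_\lambda$ integral. It is therefore enough to find a regular solution for $H^\infty$, \emph{not necessarily integral}, with $\sgn Q=p-q$. For the rest of this section the $V_l$ are homogeneous of degree $d$, and not all zero.

\subsection{Unions of lines}
Two distinct lines $L_i=L_{x_i}$ and $L_j=L_{x_j}$ meet at two conjugate points. Let $a_{ij}\in L_i$ be the one with $s(a_{ij})=2|x_i-x_j|$. Then $a_{ji}=\tau a_{ij}'$, so a current on a union of lines is an arbitrary symmetric collection $\nu_{ij}=\nu(a_{ij})$. An element of $W_S$ is a real constant $\xi_i$ on each $L_i$. Formula \eqref{Q} takes the Gibbons--Manton form \cite{GiM}
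\begin{equation}Q_{S,\nu}=\sum_iv_i\xi_i^2+\sum_{i<j}\frac{\nu_{ij}}{|x_i-x_j|}(\xi_i-\xi_j)^2,\label{GM}\end{equation}
where $v_i=V_l(x_i)$ for $L_i$ of type $l$.

On a line $L_x$ in any admissible curve,
\begin{equation}U=U_x+\sum\nu(a)\,\ell(\zeta,\zeta_a),\qquad\ell(\zeta,\zeta_a)=\log\frac{|\zeta-\zeta_a|}{|1+\bar\zeta_a\zeta|}.\label{Uline}\end{equation}
The sum contains one point from each conjugate pair on $L_x$. The function $U_x$ is the real part of the polar part plus half the constant term of $h(\zeta,x(\zeta))$. If a real section $e$ vanishes at $\zeta_a$, then
\begin{equation}\partial_eU_x(\zeta_a)=-\tfrac12e'(\zeta_a)V_l(x).\label{dU}\end{equation}
To see this, write $\partial_\eta^2H_l(\zeta,x(\zeta))=\sum g_j\zeta^j$, so that $\partial_eh=\sum g_j\zeta^je(\zeta)$. The terms with $j\leq-3$ or $j\geq1$ contribute nothing. Those with $j=-2$ and $j=0$ cancel, as $g_0=-\bar g_{-2}$. The term $g_{-1}=V_l(x)$ gives \eqref{dU}.

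In particular, for $\nu=0$ and lines of the same type $l$, the gap $D(a_{ij})$ is minus the integral of $V_l$ over the segment $[x_i,x_j]$.

\emph{The case $k=1$, $d\geq1$.} The polynomial $V$ takes both signs. Choose generic points with $p$ of the $v_i$ positive and $q$ negative, and take $\nu=0$. All gaps are nonzero, and Proposition \ref{smooth} applies to the constant family.

\emph{The case $k\geq2$.} Choose generic points, $m_l$ of them of type $l$. The graph which joins points of different types is connected. Put currents of large modulus and arbitrary signs on the edges of a spanning tree, and zero elsewhere. If $\sum v_i\neq0$, then \eqref{GM} is nondegenerate, with one square of the sign of $\sum v_i$ and $n-1$ squares of arbitrary signs. For $d\geq1$ the sum $\sum v_i$ can be given either sign, and for $d=0$ it is $\mu$.

If $d=0$ and $\mu=0$, there are two types with $V_l\neq0$. Remove a point $x_i$ belonging to the one with the larger $m_l$ (either, if they are equal). The remaining graph is connected, and we use a spanning tree of it. This gives squares with the signs of $v_i$ and $-v_i$, and $n-2$ squares of arbitrary signs.

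In both situations the inner currents are zero. By \eqref{Uline}, the gap at an inner node $a_{ij}$ is a nonconstant affine function of $\nu_{ir}$, for any $L_r$ of another type. A small change of these currents makes all gaps nonzero, and Proposition \ref{smooth} applies.

\subsection{Clusters}
There remains the case $k=1$, $d=0$. Multiplying $F$ by a real constant, we assume that $V=1$, so that $h=\eta/\zeta$. All nodes are now inner, so the currents are restricted by condition (iii) of Proposition \ref{smooth}. We shall use small currents, and make them count by placing them at nodes where $s(a)$ is as small or smaller.

For an irreducible curve $C$, which we identify with its normalisation, $U_C$ and $Q_C$ refer to the zero current.

\begin{lemma}\label{cluster} Let $C$ be an irreducible rational admissible curve whose gaps, for the zero current, are nonzero. Let $o\in C$ be an unramified point with $\zeta(o)\neq0,\infty$. Let $x_1(\eps)\to x$ be a semialgebraic family such that $L_{x_1}$ meets $C$ transversally at a point $a_1\in L_{x_1}$, with $a_1'\to o$. Suppose that $U_x(\zeta(o))-U_C(o)$ is nonzero, with sign $\sigma_1$, and that $2\sigma_1\eps/s(a_1)\to w\in\C$. Let $N\geq1$, and suppose that the form
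\begin{equation}Q_C(\phi)+N\xi^2+\re\bigl(w(\xi-\phi(o))^2\bigr)\label{limit}\end{equation}
on $W_C\oplus\R$ is nondegenerate, with $\sgn$ equal to $\iota$. Then, for any signs $\sigma_2,\dots,\sigma_N$, there is a regular solution of degree $\deg C+N$ with $\sgn Q=\iota+\sigma_2+\dots+\sigma_N$.\end{lemma}
\begin{proof} For $2\leq j\leq N$ put $x_j=x_{j-1}+\eps^{j+1}e_j$, with unit vectors $e_j$ to be chosen, and put $a_j=a_{j,j-1}\in L_j$. On $S=C\cup L_1\cup\dots\cup L_N$ take the current with $\nu(a_j)=\lambda\sigma_j\eps^j$ for $1\leq j\leq N$, which is zero at all other pairs of nodes. Here $\lambda$ lies in a short interval $[1,\lambda_0]\subset[1,2]$.

The gap $D(a_1)$ tends to a nonzero limit of sign $\sigma_1$. For $j\geq2$, \eqref{Uline} gives
$$D(a_j)=-\lambda\sigma_{j-1}\eps^{j-1}\ell(\zeta_{a_j},\zeta_{a_{j-1}})+O(\eps^j).$$
The point $\zeta_{a_j}$ is determined by $e_j$, and can be any point of $\oP^1$. We choose these points successively, in general position, so that $D(a_j)$ has sign $\sigma_j$. Then every $D(a_j)/\nu(a_j)$ is positive and of order $1/\eps$. Up to $o(1)$, the form $Q_{S,\nu}$ is
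$$Q_C(\phi)+\sum_j\xi_j^2+\lambda\re\bigl(w(\xi_1-\phi(o))^2\bigr)+\frac\lambda\eps\sum_{j\geq2}\sigma_j(\xi_j-\xi_{j-1})^2.$$
For $\lambda_0$ close to $1$ it has a bounded inverse and the required $\sgn$.

It remains to arrange admissibility and condition (ii). Let $D^0$ denote the gaps for the zero current. The set of $(x_1,\dots,x_N)$ for which $S$ is not admissible or some $D^0$ vanishes is semialgebraic. It has empty interior, by \eqref{dU}. Adding to the $x_j$ generic vectors multiplied by a high power of $\eps$, we avoid this set for small $\eps$ without affecting the estimates above. Each $1/D^0$ is then moderate.

Finally, each gap has the form $D^0+\lambda D^1$. For $\delta\leq1/2$, the set of $\lambda\in[1,2]$ with $|D^0+\lambda D^1|\leq\delta|D^0|$ has length at most $8\delta$. So, for a small fixed $\delta$, we can choose $\lambda(\eps)\in[1,\lambda_0]$ with $|D|>\delta|D^0|$ at all nodes. Proposition \ref{smooth} now applies.\end{proof}

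Take for $C$ a line, and for $x_1$ a fixed generic point. Then $w=0$ and $\iota=2$, and we obtain every signature with $p\geq2$. The case $n=1$ is trivial. Only $p=1$, $n\geq3$ is left.

\subsection{One positive direction}
For this we need a special rational cubic. (The value of $\sgn Q_C$ below agrees, up to an overall sign, with the signature found in \cite{BZ}.)

\begin{lemma}\label{cubic} For every $\delta>0$ there are an irreducible rational admissible curve $C$ of degree $3$ with nonzero gaps, and an unramified point $o\in C$ with $\zeta(o)\neq0,\infty$, such that:
\begin{itemize}
\item[(a)] $Q_C$ is nondegenerate, $\sgn Q_C=-1$, and $Q_C^{-1}(\ev_o,\overline{\ev_o})>-\delta$, where $\ev_o(\phi)=\phi(o)$;
\item[(b)] a line $L_x$ has contact of order exactly two with $C$ at $o$, and $U_x(\zeta(o))\neq U_C(o)$.
\end{itemize}\end{lemma}
\begin{proof} Consider immersions $t\mapsto(\zeta(t),\eta(t))$ of $\oP^1$ of degree $3$, unramified over $\zeta=0$ and real for $t\mapsto-1/\bar t$. Conditions (a) and (b) make sense for them, and (a) is open. If $\eta=g(\zeta)$ is the branch at $o$ and (b) holds, then the map
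\begin{equation}\R^3\times\C\to\C^2,\qquad(x,\zeta)\mapsto\bigl(x(\zeta)-g(\zeta),\,x'(\zeta)-g'(\zeta)\bigr)\label{submersion}\end{equation}
is a submersion at the point of contact. So (b) is open too.

Admissible curves are dense among these immersions. Indeed, having only nodes with unramified branches is a Zariski open condition. It holds for $\zeta=t^3$, $\eta=t+t^5$, which has arithmetic genus $4$ and four double points $\{t,\omega t\}$ with $t^4=\omega=e^{2\pi i/3}$.

The gaps can then be made nonzero. For a node $\{a,a'\}$, take a rational function $y$ with at most simple poles over $\zeta=0$ and no others, such that $y(a)=1$, $y(\tau a)=-1$ and $y(a')=y(\tau a')=0$. Adding a small multiple of $\zeta(y+\overline{y\circ\tau})$ to $\eta$ preserves the node, and adds the same multiple of $\re y$ to $U_C$.

It is therefore enough to exhibit one immersion satisfying (a) and (b). We take
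$$\zeta=\frac{t(t^2+b)}{1+bt^2},\qquad\eta=\zeta\Bigl(Bt-\frac{\bar B}t\Bigr),$$
where $|B|=1$, $\kappa=\bar B^2\neq\pm1$, and $b<1$ is close to $1$. Here $U_C=-\re(\bar B/t)$. Put $\rho=t^2/(t^2+\kappa)$ and $M=t\zeta'/\zeta$. The four ramification points are simple and close to $\pm i$, and at them $\theta/d\eta=(1-\rho)/\zeta$. The residue theorem for $(1-\rho)\phi^2d\zeta/\zeta$ turns \eqref{Q} into
\begin{equation}Q_C(\phi)=\sum_{\zeta=0}\rho\phi^2+\sum_{\zeta=\infty}(1-\rho)\phi^2+\frac12\sum_{t^2=-\kappa}M\phi^2.\label{QC}\end{equation}

Let $f=t(t^2+b)-\zeta(1+bt^2)$. The space $W_C\otimes\C$ consists of the functions $u/\partial_tf$, with $u$ in the span of $1,t,t^2,\zeta,\zeta t$. In terms of $u$, formula \eqref{QC} extends continuously to $b=1$, where $f=(t-\zeta)(t^2+1)$. Put $\chi=(\zeta+i)/(\zeta-i)$. On the components $t=\zeta$, $t=i$ and $t=-i$, the limits of real elements $\phi$ are, respectively,
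$$\xi_0+\alpha\chi-\bar\alpha/\chi,\qquad\xi_1-\alpha\chi,\qquad\bar\xi_1+\bar\alpha/\chi\qquad(\xi_0\in\R;\ \xi_1,\alpha\in\C).$$
Let $\gamma=(\kappa+1)/(\kappa-1)$, a nonzero imaginary number. We have $\chi(0)=-1$, $\chi(\infty)=1$ and $\rho(\pm i)=(1-\gamma)/2$. The points $t=0,\infty$ contribute nothing to \eqref{QC}. At the two points $t^2=-\kappa$ we have $M=1$, and the values of $\chi$ there have product $1$ and sum $2\gamma$. The limit of \eqref{QC} is thus
\begin{multline*}2\re(\xi_1^2+\alpha^2-2\gamma\xi_1\alpha)+\xi_0^2+2\gamma\xi_0(\alpha-\bar\alpha)+(2\gamma^2-1)(\alpha^2+\bar\alpha^2)-2|\alpha|^2\\
=2\re X^2+Y^2-2(1+|\gamma|^2)|\alpha|^2,\end{multline*}
where $X=\xi_1-\gamma\alpha\in\C$ and $Y=\xi_0+\gamma(\alpha-\bar\alpha)\in\R$. This form is nondegenerate, with $\sgn$ equal to $-1$.

The point of $\{t=\zeta\}$ where $\chi=\gamma$ lies on the unit circle. There $\phi=Y+(\gamma-1/\gamma)\bar\alpha$, and so
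$$Q^{-1}(\ev,\overline{\ev})=1-\frac{|\gamma-1/\gamma|^2}{1+|\gamma|^2}=-\frac1{|\gamma|^2}.$$
Choose $\kappa$ so close to $1$ that $|\gamma|^{-2}<\delta$, and then choose $b$ close to $1$. Condition (a) now holds for all $o$ in an arc of $|t|=1$.

On this circle $|\zeta|=1$, $h$ is imaginary, and $M=1+2(1-b^2)/|t^2+b|^2>1$. The line $x=(z,0)$ with $z/\zeta=h/2-\re(Bt)/M$ is tangent to $C$ at $t$. At this point
$$U_x-U_C=(1-1/M)\re(Bt),$$
which is nonzero for all but two values of $t$. Suppose that the contact were of higher order along an arc. Then the derivative of $x$ along the arc would be a real section with a double zero, hence zero, and $C$ would map onto a line. This is impossible, since $h$ has degree $2$ and $\zeta$ has degree $3$. So (b) holds at some point of the arc.\end{proof}

For $n=3$, Proposition \ref{smooth} applied to $C$ gives $\sgn Q=-1$, i.e.\ $p=1$.

For $n\geq4$, put $N=n-3$ and $\delta=1/N$. The form $Q_0=Q_C(\phi)+N\xi^2$ has $\sgn Q_0=0$. Regard $\psi=\xi-\phi(o)$ as a map to $\R^2$, and let $G$ be the Gram matrix of its components with respect to $Q_0^{-1}$. By (a), $G$ has positive trace. So there is an invertible traceless symmetric matrix $A$ with $A^{-1}+G$ positive definite. Complete the square, in either order, in the form
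$$Q_0+2\langle y,\psi\rangle-\langle y,A^{-1}y\rangle,\qquad y\in\R^2.$$
This shows that $Q_0+\langle\psi,A\psi\rangle$ is nondegenerate, with $\sgn$ equal to $-2$. This form is \eqref{limit} for some $w\neq0$.

Since \eqref{submersion} is a submersion, there is a semialgebraic family $x_1(\eps)\to x$ with $s(a_1)=2\sigma_1\eps/w$. Lemma \ref{cluster}, with $\sigma_2=\dots=\sigma_N=-1$, gives $\sgn Q=-2-(N-1)=2-n$, i.e.\ $p=1$. Theorem \ref{main} is proved.

\section{Monodromy of real spectral curves\label{monodromy}}

Consider a path in $\sS^\circ$ at the end of which $S_l$ acquires two conjugate nodes, away from the other curves. It determines disjoint circles $\delta$ and $\tau\delta$ on $S_l$, which we call \emph{real vanishing cycles}. Since $\tau$ reverses intersection numbers, $\langle c,\tau\delta\rangle=\langle c,\delta\rangle$ for anti-invariant $c$. By the Picard--Lefschetz formula, a suitably oriented loop around this degeneration acts by
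\begin{equation}T_\delta c=c+f_\delta(c)v_\delta,\qquad f_\delta(c)=\langle c,\delta\rangle,\quad v_\delta=\delta-\tau\delta.\label{PL}\end{equation}

We first treat one curve of degree $m\geq3$. The lattice $\Lambda=H_1(S,\Z)^-$ is Lagrangian, of rank $g=(m-1)^2$.

\begin{proposition}\label{arith} The transformations $T_\delta$ generate a subgroup of finite index in $SL(\Lambda)$.\end{proposition}

We use two known results. An irreducible Lie subalgebra of $\mathfrak{sl}(g,\C)$ which is normalised by a transvection is $\mathfrak{sl}(g,\C)$ or a symplectic Lie algebra \cite[Ch.~1]{Katz}. For $g\geq3$, a Zariski dense subgroup of $SL(g,\Z)$ has finite index if it contains a transvection and a unipotent element which together generate $\Z^2$ (Venkataramana \cite{Ven}; the statement in this form is in \cite[\S2]{GeM}).

\begin{proof} We use complex coefficients. Let $S$ be a small smoothing of $L_1\cup\dots\cup L_m$, with no three $x_i$ collinear. Such configurations form a connected set. Let $\delta_{ij}$ be a positive circle about $a_{ij}$ on $L_i$. It is a real vanishing cycle, and $\tau\delta_{ij}=\delta_{ji}$. Write $f_{ij}=f_{ji}$ and $v_{ij}=-v_{ji}$ for the associated functionals and vectors. The $f_{ij}$, $i<j$, are linearly independent: test them on $\gamma-\tau\gamma$, for a cycle $\gamma$ passing through the two necks between $L_i$ and $L_j$. On the other hand $\sum_jv_{ij}=0$, since this cycle bounds in $L_i$.

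Given an ordering of the $x_i$, move them close to distinct points of the $x_3$-axis, arranged in that order. The limit curve has ordinary $m$-fold points over $\zeta=0$ and $\infty$, and $X=S\cap\{|\zeta|\leq1\}$ is the Milnor fibre of the first. The space $H_1(X)$ has dimension $g$ and injects into $H_1(S)$. Its radical is spanned by the boundary circles $\partial_1,\dots,\partial_m$, which are $\tau$-invariant.

The coefficients of $1,\zeta,\eta$ in $P$ are free complex parameters. The conjugate terms required by reality have degree at least $2m-1$, and tend to zero when a neighbourhood of the singular point is rescaled. A Morsification by a linear function therefore gives a distinguished basis of $H_1(X)$ consisting of real vanishing cycles. Its Dynkin diagram is connected \cite[\S3]{AGV}. For $\delta,\delta'\in H_1(X)$ we have $f_\delta(v_{\delta'})=\langle\delta',\delta\rangle$.

Let $\Delta$ consist of the $\delta_{ij}$ and of these bases, for all orderings. We make three observations.

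(1) \emph{The $f_\delta$, $\delta\in H_1(X)$, fill $\Lambda^\ast$.} Suppose that $f_\delta=0$. Then $\delta$ lies in the radical, and so is invariant. It is also anti-invariant, because $\Lambda$ is Lagrangian. Hence $\delta=0$, and the dimensions agree.

(2) \emph{The $v_\delta$, $\delta\in\Delta$, span $\Lambda$.} For one ordering, the map $\delta\mapsto v_\delta$ on $H_1(X)$ has rank at least $g-(m-1)$. By (1), the annihilator of its image is therefore spanned by the functionals
$$f_{\partial_i}=\sum_{j\text{ below }i}f_{ij}-\sum_{j\text{ above }i}f_{ij}.$$
An element $\sum_{i<j}b_{ij}f_{ij}$ of this annihilator, with $b_{ji}=b_{ij}$, satisfies $b_{ir}=b_{ij}+b_{jr}$ whenever $j$ is between $i$ and $r$. If this holds for all orderings, then all $b_{ij}$ vanish, because $m\geq3$.

(3) \emph{The graph on $\Delta$, with $\delta$ joined to $\delta'$ when $f_\delta(v_{\delta'})f_{\delta'}(v_\delta)\neq0$, is connected.} For any ordering, one of $\delta_{ij},\delta_{ji}$ lies in $X$. It is not in the radical, since a cycle in $X$ running through three of the lines crosses it once. So both are joined to every one of the bases. In particular $v_{ij}\neq0$.

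By (1)--(3), the Lie algebra generated by the $v_\delta\otimes f_\delta$ is irreducible. It is not symplectic. For otherwise the symplectic form would identify each $v_{ij}$ with a nonzero multiple of $f_{ij}$, and the $v_{ij}$, $i<j$, would be independent. Hence the $T_\delta$ generate a Zariski dense subgroup. Finally, $T_{\delta_{12}}$ and $T_{\delta_{13}}$ generate $\Z^2$.\end{proof}

\begin{corollary}\label{cone} Let $\sC\subset\Lambda\otimes\R$ be a nonempty open cone and let $0\neq v\in\Lambda$. There is a real vanishing cycle $\delta$ with $v_\delta\in\sC$ and $f_\delta(v)\neq0$.\end{corollary}
\begin{proof} The monodromy permutes the real vanishing cycles, and contains a power of every integral transvection $1+e\otimes f$, where $f(e)=0$. Start with $\delta=\delta_{12}$. Take $e\in\sC$ proportional to neither $v$ nor $v_\delta$, and $f$ with $f(v_\delta)>0$. A high power moves $v_\delta$ into $\sC\setminus\R v$. If now $f_\delta(v)=0$, apply a power of a transvection with $f(v_\delta)=0$, $f(v)\neq0$ and $f_\delta(e)\neq0$.\end{proof}

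We return to arbitrary $k$. Every real vanishing cycle of $S_l$ alone is homologous on $S_l$ to one arising from a path in $\sS^\circ$, since the loci to be avoided have codimension two.

\begin{lemma}\label{boundary} Let $m_l\geq3$, and let $c$ be an anti-invariant class with $\partial c_l\neq0$. There is a real vanishing cycle $\delta$ on $S_l$ with $f_\delta(c)v_\delta\neq0$.\end{lemma}
\begin{proof} Move $S$ close to a generic union of lines, and let $\nu$ be the current given by the boundaries of the restrictions of $c$. There are lines $L_1,L_2$ of type $l$, and $L_r$ of another type, with $\nu_{1r}\neq0$. Bring $x_r$ close to the straight line through $x_1$ and $x_2$. Near one of the two resulting triple points, $S_l$ is a neck which contains two nodes of $S$. Up to a common sign, their currents are $\nu_{1r}$ and $\pm\nu_{2r}$, the minus sign occurring when $x_r$ is between $x_1$ and $x_2$. We can thus make the two currents different.

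After rescaling, the configuration tends to the pair of curves $yy'=t$ and $y+y'=b$, where $t$ and $b$ are independent complex parameters. The two nodes are the roots $y_1,y_2$ of $y^2-by+t$. We can let $t\to0$ with either $|y_1|\ll|y_2|$ or $|y_2|\ll|y_1|$. The two vanishing cycles obtained separate $y_1$ from $y_2$ in opposite ways. Their intersection numbers with $c$ therefore differ by the difference of the currents, and one of them is nonzero. Both have $v_\delta=\pm v_{12}\neq0$.\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}] Let $d_l=\deg V_l$, and define $H_l^\lambda$ and $H_l^\infty$ as in \eqref{scaling}, with $d_l$ in place of $d$. By \S\ref{models}, the single curve with data $(m_l,H_l^\infty)$ has a regular solution $(S_l^\ast,\gamma_l)$ with $S^\ast_l$ admissible and $\sgn Q=p_l-q_l$. By \S\ref{integrality} and Proposition \ref{real} we can perturb these solutions so that $\gamma_l\neq0$ for $m_l\geq3$, and $S^\ast=\bigcup S^\ast_l\in\sS^\circ$. Transport $c$ to $S^\ast$.

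For $m_l\geq3$, let $\sC_l$ be a narrow open cone about $\gamma_l$. We claim that, after changing $c_l$ by monodromy, there is a real vanishing cycle $\delta_l$ on $S_l^\ast$ with $v_{\delta_l}\in\sC_l$ and $f_{\delta_l}(c)\neq0$. If $\partial c_l=0$, this is Corollary \ref{cone}. Otherwise take $\delta$ from Lemma \ref{boundary}, and apply the corollary to $v=v_\delta$. The resulting $f_{\delta_l}$ cannot vanish on both $c$ and $T_\delta c$. Twists on $S_l^\ast$ do not change the restrictions of $c$ to the other curves, so we can achieve this for all $l$ at once.

By \S\ref{integrality}, a small change of $S_l^\ast$ makes $\gamma_l$ a positive multiple of $v_{\delta_l}$. By \eqref{PL}, the monodromy orbit of $c$ contains $c+\sum j_lf_{\delta_l}(c)v_{\delta_l}$ for all integers $j_l$. It therefore contains classes
$$c^\lambda=c+\sum_l\lambda^{d_l+1}\gamma^\lambda_l,\qquad\gamma_l^\lambda\to\gamma_l\ \text{ as }\lambda\to\infty,$$
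where $\gamma_l^\lambda=\gamma_l=0$ if $m_l=1$. For $S$ near $S^\ast$,
$$F_{c^\lambda,H}(\lambda S)=\lambda\oint_c\frac\eta{\zeta^2}d\zeta+\sum_l\lambda^{d_l+2}F_{\gamma_l^\lambda,H_l^\lambda}(S_l).$$
Write $W=\bigoplus W_l$, and divide the $W_l^\ast$-component of $dF$ by $\lambda^{d_l+2}$. The resulting maps $S^\ast+W\to W^\ast$ converge in $C^1$ to the product of the maps $dF_{\gamma_l,H^\infty_l}|_{W_l}$, which is a local diffeomorphism. Hence there are solutions $(\lambda S,c^\lambda)$ with $S\to S^\ast$. After rescaling $W_l$ by $\lambda^{-1-d_l/2}$, their Hessians converge to the direct sum of the Hessians at the $S_l^\ast$. So they are regular for large $\lambda$, with $\sgn Q=\sum(p_l-q_l)$.\end{proof}

\section{Examples}

\subsection{$SU(2)$-monopoles}
Let $k=1$ and $H=\eta^2/\zeta$, so that $V=2$ and \eqref{constraints} are the Ercolani--Sinha constraints. For $n\geq3$ and any nonzero integral $c$, in particular the cycle of a monopole, the branches of $F$ produce metrics of signature $(4p,4n-4p)$ for exactly the values $1\leq p\leq n$.

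This example also shows that the hypotheses of Theorem \ref{cycles} are needed. For $c=0$ and $n\geq2$ there are no solutions, since $\partial F/\partial w_2^2=2$. For $n=2$ and $c\neq0$, the period in \eqref{two} is real and never zero, so one of $\pm c$ cannot be transported to a solution. The hypothesis $H_l\neq0$ is needed by Theorem \ref{main}.

\subsection{Adjoint orbits}
In \cite[\S8.3]{B} the function $\oint_c\eta\,d\zeta/\zeta^2$, with $(m_1,\dots,m_k)=(1,\dots,k)$, is proposed as the source of a master metric whose twistor quotients are the metrics on regular adjoint orbits. By \eqref{QT}, its Hessian is degenerate at every solution, so its GLT is not a metric. This does not affect the orbits themselves. For them $S_k$ is held fixed, and $T$ is not among the permitted variations.

\subsection{Metrics corresponding to $[\eta^2/\zeta^2]$}
Let $k=1$ and $H=\eta^3/3\zeta^2$, as in \cite[\S9]{B}. Then $V=4x_3$, and Theorem \ref{main} gives metrics of every signature $(4p,4q)$ in every charge. The same holds for each higher member of the hierarchy.

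Regularity is nevertheless a genuine condition. For $n=2$ and $c=0$ the solutions are the curves with $w_1^1=0$, and they form a manifold of the expected dimension $7$. But $F$ is affine in $\alpha_2$, so $Q$ has rank at most $2$ on the $4$-dimensional space $W$, and none of these solutions is regular.

\end{document}
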